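\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{teoalpha}{Theorem}
\renewcommand{\theteoalpha}{\Alph{teoalpha}}
\theoremstyle{definition}
\newtheorem{exa}[teo]{Example}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ob}{ob}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
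\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\et}{\mathrm{\acute et}}

\title{Inseparable base change for the Albanese map of a complete variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Albanese variety of a smooth projective variety commutes with every
extension of the base field. We show that two of its classical
companions are nevertheless sensitive to inseparability. First,
Roitman's theorem on torsion zero-cycles fails over every imperfect
separably closed field. For a product of two ordinary curves over
$\overline{\FF}_p$, we compute the failure in terms of the Brauer group.
Second, the elementary obstruction of Colliot-Th\'el\`ene and Sansuc can
vanish over a field and be nonzero over a finite extension. We determine
exactly which finite extensions preserve its vanishing. This settles the
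case of finite extensions in a question of Borovoi, Colliot-Th\'el\`ene
and Skorobogatov.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth projective geometrically connected variety over a
field $K$. Its Albanese morphism induces a homomorphism
\[
 \CH_0(X)_{\deg 0}\longrightarrow \Alb_{X/K}(K),
\]
whose kernel is the \emph{Albanese kernel} $T(X)$. When $K$ is
algebraically closed, Roitman \cite{Roitman} proved that this
homomorphism is bijective on torsion. Bloch \cite{Bloch} gave a second
proof, and the $p$-part in characteristic $p$ is due to Milne
\cite{Milne}. In particular, $T(X)$ is then torsion-free.

Over a general field, the Albanese construction also obstructs the
existence of rational points. Each dense open subset of $X$ maps
universally to a torsor under a semi-abelian variety. Wittenberg
\cite{Wittenberg} related these torsors to the \emph{elementary
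obstruction} $\ob(X)$ of Colliot-Th\'el\`ene and Sansuc \cite{CTS}, which
is the class of the extension of Galois modules
\[
 1\longrightarrow K^{s*}\longrightarrow K^s(X)^*\longrightarrow
 K^s(X)^*/K^{s*}\longrightarrow 1 .
\]

Achter, Casalaina-Martin and Vial \cite{ACMV} proved that the Albanese
variety of a possibly incomplete variety commutes with separable
extensions of the base field. An example of Raynaud, recalled in
\emph{op.~cit.}, shows that separability is needed there. For complete
varieties it is not needed, by a theorem of Grothendieck. One might
therefore expect inseparability to be harmless once $X$ is smooth and
projective. The following two examples show otherwise.

\begin{exa}[Torsion in the Albanese kernel]\label{E:cycle}
Let $E_1$ and $E_2$ be non-isogenous ordinary elliptic curves over
$\overline{\FF}_p$, and let $K$ be an imperfect separably closed field of
characteristic $p$. Take $P\in E_1(K)\smallsetminus E_1(K^p)$ and a point
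$Q\in E_2(\overline{\FF}_p)$ of order $p$. The zero-cycle
\[
 (P,Q)-(P,0)-(0,Q)+(0,0)
\]
lies in the Albanese kernel of $(E_1\times E_2)_K$, and has order
exactly $p$.
\end{exa}

\begin{exa}[An obstruction created by a finite extension]\label{E:ob}
Let $K=\FF_p(s,t)$ and $L=K(s^{1/p})$. There is a smooth projective
threefold $X/K$ with $\ob(X)=0$ and $\ob(X_L)\ne0$.
\end{exa}

Our two main results explain these examples. Throughout, fields have
characteristic $p>0$.

\begin{teoalpha}\label{T:A}
Let $X$ be a product of two smooth projective connected ordinary curves
over $\overline{\FF}_p$, and let $K$ be a separably closed field
containing $\overline{\FF}_p$. The torsion subgroup of $T(X_K)$ is a
divisible $p$-group, and there is a canonical isomorphism
\[
 T(X_K)[p]\;\cong\;\Br(X)[p]\otimes K^*/K^{*p}.
\]
Consequently, Roitman's theorem holds for all smooth projective
varieties over a separably closed field if and only if the field is
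algebraically closed.
\end{teoalpha}

To state the second result, we say that $X/K$ has \emph{generic period
one} if every torsor under a semi-abelian $K$-variety that has a
$K(X)$-point has a $K$-point. Equivalently, the semi-abelian Albanese
torsors of all dense open subsets of $X$ are trivial. By the
\emph{exponent} of a finite purely inseparable extension $L/K$ we mean
the least power $q$ of $p$ with $L^q\subseteq K$.

\begin{teoalpha}\label{T:B}
Let $L/K$ be a finite extension, let $K'$ be the separable closure of
$K$ in $L$, and let $q$ be the exponent of $L/K'$. The following are
equivalent, where $X$ runs over the smooth proper geometrically
connected $K$-varieties.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $\ob(X)=0$, then $\ob(X_L)=0$.
\item If $X$ has generic period one, then so does $X_L$.
\item For every finite separable extension $E/K'$, the map
$\Br(E)[q]\to\Br(E\otimes_{K'}L)$ is zero.
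\end{enumerate}
\end{teoalpha}

Borovoi, Colliot-Th\'el\`ene and Skorobogatov \cite{BCS} asked whether
the vanishing of $\ob(X)$ survives an extension of the base field. The
answer is trivially positive for separable algebraic extensions. It is
negative for certain transcendental ones; see \cite[\S3.4]{Wittenberg}
and \cite{EW}. Theorem \ref{T:B} decides the question for every finite
extension. For function fields the answer is explicit, and we can say by
how much the obstruction grows.

\begin{teoalpha}\label{T:C}
Let $K$ be finitely generated over a perfect field, and let $L/K$ be
finite and purely inseparable of exponent $q$. Let $q_0$ be the largest
divisor of $q$ with $K^{1/q_0}\subseteq L$. If $\ob(X)=0$, then the order
of $\ob(X_L)$ divides $q/q_0$, and this order is attained by a smooth
projective threefold. In particular, the conditions of Theorem \ref{T:B}
hold if and only if $L=K^{1/q}$.
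\end{teoalpha}

The proof of Theorem \ref{T:A} uses Bloch's approach to torsion cycles
through $\cK_2$-cohomology, in the $p$-adic form developed by
Colliot-Th\'el\`ene--Sansuc--Soul\'e \cite{CTSS} and Gros--Suwa
\cite{GS}. The weight argument in Lemma \ref{L:weights} is of the kind
used in those papers. Producing torsion cycles as exterior products with
torsion points is an idea of Schoen \cite{Schoen}. Asakura and Saito
\cite{AS} obtained infinite torsion in $\CH_0$ over $p$-adic fields from
the cokernel of a regulator, and a cokernel of that kind appears here as
well. The varieties in Theorems \ref{T:B} and \ref{T:C} are twisted forms
of the quotients constructed by Godeaux and Serre \cite{SerreMexico}.

We should be clear about the limits of these results. The formula in
Theorem \ref{T:A} is proved only for products of two ordinary curves. It
concerns torsion, and gives no new case of the conjectures of Bloch and
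Beilinson on $T(X)\otimes\QQ$. Theorem \ref{T:B} does not address
transcendental extensions.

\section{Albanese torsors and the elementary obstruction}

Fix a separable closure $K^s$ of $K$, and set $\Gamma=\Gal(K^s/K)$ and
$X^s=X_{K^s}$. If $L/K$ is purely inseparable, then $L^s=L\otimes_KK^s$
has the same Galois group $\Gamma$. All $\Gamma$-modules are discrete. In
this section $X$ is smooth, proper and geometrically connected over $K$.

\subsection{The elementary obstruction}
An integer $n$ kills $\ob(X)$ if and only if there is an equivariant
homomorphism $K^s(X)^*\to K^{s*}$ restricting to the $n$-th power map on
$K^{s*}$. The following facts are standard \cite{CTS,BCS}.

\begin{lem}\label{L:basic}\leavevmode
\begin{enumerate}[label={\rm(\alph*)}]
\item If $n$ kills $\ob(X)$, then $n$ kills the kernel of
$\Br(K)\to\Br(K(X))$.
\item If $X$ has generic period one, then $\Br(K)\to\Br(K(X))$ is
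injective.
\item Finite separable extensions preserve the vanishing of $\ob(X)$, and
the property of having generic period one.
\item Suppose that $\Pic(X^s)$ has a finite $\ZZ$-basis permuted by
$\Gamma$, each member of which is represented by a divisor fixed by its
stabilizer. Then $\ob(X)=0$, and $X$ has generic period one.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), apply $H^2(\Gamma,-)$. For (b), a Brauer class split by a finite
separable extension $F/K$ is the class of a torsor under
$\mathrm R_{F/K}\GG_m/\GG_m$. This torsor has a point over exactly those
fields that split the class. For (c), restrict the retraction to an open
subgroup of $\Gamma$ in the first case. In the second case, take the Weil
restriction of the torsor.

In (d), the surjection $\Div(X^s)\to\Pic(X^s)$ splits equivariantly. Thus
$K^s(X)^*/K^{s*}$ is a summand of a permutation module, and $\ob(X)=0$ by
Hilbert's Theorem 90. The resulting retraction shows that
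$H^1(K,S)\to H^1(K(X),S)$ is injective for every torus $S$. Since
$\Pic(X^s)$ is finitely generated, $\Alb_{X/K}=0$. Hence a rational map
from $X$ to a torsor under a semi-abelian variety lands in a torsor under
its toric part, and that torsor is trivial.
\end{proof}

\subsection{A splitting criterion for Albanese torsors}
We recall Serre's description of the Albanese torsors of open subsets
(cf.\ \cite[App.~A]{Wittenberg}), in a form parallel to the definition of
$\ob(X)$.

Let $a:X\to P$ be the Albanese torsor of $X$. Its formation commutes with
base change, and $a^*$ identifies $\Pic^0_{P/K}$ with the reduced
subscheme of $\Pic^0_{X/K}$. Let $\Div^0(X^s)$ be the group of divisors
whose classes lie in this abelian variety. For $D\in\Div^0(X^s)$, there
is a line bundle $\cL_D\in\Pic^0(P^s)$ with an isomorphism
$a^*\cL_D\cong\cO(D)$. The pair is unique up to unique isomorphism. A
point $t\in P(K)$ therefore gives an extension of $\Gamma$-modules
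\begin{equation}\label{E:Et}
 1\longrightarrow K^{s*}\longrightarrow \mathcal E_t\longrightarrow
 \Div^0(X^s)\longrightarrow 0,
\end{equation}
where $\mathcal E_t$ consists of the pairs $(D,e)$ with $e$ a nonzero
vector in the fiber of $\cL_D$ at $t$.

\begin{lem}\label{L:split}
The variety $X$ has generic period one if and only if, for every finitely
generated $\Gamma$-submodule $M\subseteq\Div^0(X^s)$, there is a point
$t\in P(K)$ such that \eqref{E:Et} splits over $M$.
\end{lem}

\begin{proof}
The relative spectrum of $\bigoplus_{D\in M}\cL_D$ descends to a torsor
$P_M\to P$ under the torus with character group $M$. As the $\cL_D$ lie
in $\Pic^0$, the $K$-variety $P_M$ is a torsor under a semi-abelian
variety. The canonical rational sections of the bundles $\cO(D)$ give it
a $K(X)$-point. Its $K$-points above $t$ are the splittings of
\eqref{E:Et} over $M$. This proves the direct implication.

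Conversely, let $T$ be a torsor under a semi-abelian variety with toric
part $S$, and suppose that $T$ has a $K(X)$-point. The rational map
$X\dashrightarrow T/S$ is a morphism by Weil's theorem, so it factors
through $P$. The pull-back of $T$ to $P$ is an $S$-torsor whose
associated line bundles lie in $\Pic^0(P^s)$, and it has a rational
section over $X$. Taking the divisors of this section gives an
equivariant map from the character group of $S$ to $\Div^0(X^s)$. If $M$
is its image, we obtain a morphism $P_M\to T$. So $T$ has a $K$-point as
soon as $P_M$ does.
\end{proof}

\section{Extensions of fields}

\subsection{Brauer groups}
The $p$-cohomological dimension of $\Gamma$ is at most one
\cite[II.2.2]{SerreCG}. So $H^2(\Gamma,-)$ vanishes on $p$-primary
torsion modules, and $H^1(\Gamma,-)$ is right exact on them. Let $L/K$ be
finite and purely inseparable of exponent $q$. Applying this to
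$L^{s*}/K^{s*}$ and to $K^{s*}/p$, we see that $\Br(K)\to\Br(L)$ is
surjective and that $\Br(K)$ is $p$-divisible. The $q$-th power map
$L^{s*}\to K^{s*}$ induces a homomorphism
\begin{equation}\label{E:power}
 \Br(L)\longrightarrow\Br(K),\qquad \beta_L\longmapsto q\beta .
\end{equation}
For $E/K$ finite and separable, write $EL=E\otimes_KL$. Call $L/K$
\emph{admissible} if $\Br(E)[q]\to\Br(EL)$ is zero for all such $E$.

\begin{lem}\label{L:devissage}
If $L/K$ is admissible of exponent $q>1$, and $L_1=KL^p$, then $L_1/K$ is
admissible of exponent $q/p$, and $L/L_1$ is admissible of exponent $p$.
\end{lem}

\begin{proof}
The assertions about the exponents are clear. Write an element of
$\Br(E)[q/p]$ as $p\beta$, with $\beta\in\Br(E)[q]$. Then $\beta_{EL}=0$,
and \eqref{E:power} for $EL/EL_1$ gives $p\beta_{EL_1}=0$. Thus $L_1/K$
is admissible.

Every finite separable extension of $L_1$ has the form $EL_1$, and every
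element of $\Br(EL_1)[p]$ has the form $\beta_{EL_1}$ with
$\beta\in\Br(E)$. Applying \eqref{E:power} for $EL_1/E$ to
$p\beta_{EL_1}=0$ gives $q\beta=0$. Hence $\beta_{EL}=0$.
\end{proof}

\begin{lem}\label{L:injective}
If $L/K$ is admissible of exponent $p$, then $I=K^{s*}/(L^{s*})^p$ is an
injective object in the category of discrete $\FF_p[\Gamma]$-modules.
\end{lem}

\begin{proof}
Let $U\subseteq\Gamma$ be open, with fixed field $E$. Consider
\begin{equation}\label{E:I}
 1\longrightarrow L^{s*}\xrightarrow{\ p\ }K^{s*}\longrightarrow I
 \longrightarrow1 .
\end{equation}
By Hilbert's Theorem 90, $H^1(U,I)$ is the kernel of the map
\eqref{E:power} from $\Br(EL)$ to $\Br(E)$. This kernel is the image of
$\Br(E)[p]$, so it is zero.

If $N$ is a finite $\FF_p[\Gamma]$-module, its dual $N^\vee$ is a
quotient of a sum of modules $\FF_p[\Gamma/U]$. Shapiro's lemma and the
right exactness of $H^1$ give
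\[
 \Ext^1_{\FF_p[\Gamma]}(N,I)=H^1(\Gamma,N^\vee\otimes I)=0 .
\]
So a map to $I$ extends along any inclusion with finite cokernel. Every
element of a discrete $\FF_p[\Gamma]$-module generates a finite
submodule, and Zorn's lemma finishes the proof.
\end{proof}

\begin{lem}\label{L:nonzero}
Let $L$ be finitely generated of transcendence degree at least two over a
perfect field $k$, and let $c\in L\smallsetminus L^p$. There is
$\chi\in H^1(L,\ZZ/p)$ such that the cyclic algebra $(\chi,c)$ is
nonsplit.
\end{lem}

\begin{proof}
Complete $c$ to a separating transcendence basis $c,y,y_3,\dots,y_n$, and
put $\kappa=k(c,y_3,\dots,y_n)$. As $\kappa$ is infinite, we may
translate $y$ by an element of $\kappa$ so that $L/\kappa(y)$ is
unramified over $y=0$. A valuation of $L$ over $y=0$ then has uniformizer
$y$, and its residue field is separable over $\kappa$. In particular the
residue of $c$ is not a $p$-th power. The cyclic extension defined by
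$u^p-u=1/y$ is totally ramified at this valuation. Any unit that is a
norm from it has a $p$-th power as its residue. So $c$ is not a norm.
\end{proof}

\subsection{Logarithmic forms}
Let $k$ be algebraically closed, and let $K\supseteq k$ be separably
closed. All differential forms are taken over $k$. On a smooth
$k$-scheme, or on its base change to $K$, the sheaf $\nu(j)$ of
logarithmic $j$-forms sits in an exact sequence of \'etale sheaves
\begin{equation}\label{E:nu}
 0\longrightarrow\nu(j)\longrightarrow Z\Omega^j
 \xrightarrow{\,1-C\,}\Omega^j\longrightarrow0 .
\end{equation}
Here $C$ is the Cartier operator, and $Z\Omega^j$ and $B\Omega^j$ denote
closed and exact forms. We have $\nu(0)=\ZZ/p$ and $\nu(1)=\GG_m/p$.

A smooth projective $k$-variety $V$ is \emph{ordinary} if
$H^i(V,B\Omega^j)=0$ for all $i,j$. When the crystalline cohomology is
torsion-free, this amounts to the equality of the Newton and Hodge
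polygons \cite[Prop.~7.3]{BK}. Thus a product of ordinary curves is
ordinary.

\begin{pro}\label{P:forms}
If $V$ is ordinary, then $H^i_\et(V,\nu(j))\otimes k=H^i(V,\Omega^j)$,
and the product induces an isomorphism
\[
 \bigoplus_j H^i_\et(V,\nu(j))\otimes\nu(m-j)(K)\;\xrightarrow{\ \sim\ }\;
 H^i_\et(V_K,\nu(m)).
\]
\end{pro}

\begin{proof}
Both the inclusion and $C$ induce bijections
$H^i(V,Z\Omega^j)\to H^i(V,\Omega^j)$. So $C$ defines a bijective
$p^{-1}$-linear operator on $H^i(V,\Omega^j)$. Such an operator has a
basis of fixed vectors, and $1-C$ is surjective. The first assertion now
follows from \eqref{E:nu}.

The direct image on $V$ of the de Rham complex of $V_K$ is
$\Omega^\bullet_V\otimes_k\Omega^\bullet_K$. As a complex of $k$-vector
spaces, $\Omega^\bullet_K$ is the sum of its cohomology and of acyclic
complexes $k\cdot u\to k\cdot du$. It follows that the cokernel of
\[
 \bigoplus_j Z\Omega^j_V\otimes_kZ\Omega^{m-j}_K\hookrightarrow
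 Z\Omega^m_{V_K}
\]
is a direct sum of sheaves $\Omega^j_V/Z\Omega^j_V\cong B\Omega^{j+1}_V$,
which have no cohomology. Therefore
\[
 H^i(V_K,Z\Omega^m)=\bigoplus_jH^i_\et(V,\nu(j))\otimes Z\Omega_K^{m-j},
 \qquad
 H^i(V_K,\Omega^m)=\bigoplus_jH^i_\et(V,\nu(j))\otimes \Omega_K^{m-j}.
\]
In these terms $1-C$ acts on the second factors only. As $K$ is separably
closed, it is surjective there, with kernel $\nu(m-j)(K)$. Now apply
\eqref{E:nu} on $V_K$.
\end{proof}

\section{Proof of Theorem \ref{T:A}}

In this section $k=\overline{\FF}_p$ and $X=C_1\times C_2$, where $C_i$
is an ordinary curve of genus $g_i$, with Jacobian $J_i$ and base point
$o_i\in C_i(k)$. We prove the following sharper statement.

\begin{teo}\label{T:Abody}
Let $K\supseteq k$ be separably closed. The torsion subgroup of $T(X_K)$
is the image of the exterior product
\begin{equation}\label{E:product}
 \bigl(J_1(K)\otimes J_2(k)[p^\infty]\bigr)\oplus
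 \bigl(J_1(k)[p^\infty]\otimes J_2(K)\bigr)\longrightarrow\CH_0(X_K).
\end{equation}
Its $p$-torsion is canonically isomorphic to
$\Br(X)[p]\otimes K^*/K^{*p}$.
\end{teo}

Cohomology of the sheaf $\cK_2$ and of its quotients is taken in the
Zariski topology. Let $Y$ be smooth over $k$ or $K$. We use Bloch's
formula $H^2(Y,\cK_2)=\CH^2(Y)$, which is compatible with products up to
sign. The sheaf $\cK_2$ has no $p$-torsion \cite{Suslin}, so there is an
exact sequence
\begin{equation}\label{E:bloch}
 H^1(Y,\cK_2)\longrightarrow H^1(Y,\cK_2/p)\xrightarrow{\ \partial\ }
 \CH^2(Y)[p]\longrightarrow0 .
\end{equation}
The map $\dlog$ identifies $\cK_2/p$ with the restriction of $\nu(2)$ to
the Zariski site \cite[Thm.~2.1]{BK}, \cite[Thm.~8.3]{GL}. In particular,
$H^1(Y,\cK_2/p)$ injects into $H^1_\et(Y,\nu(2))$.

A section $w\in H^0(Y,\nu(1))$ has a Kummer boundary
$\bar w\in\Pic(Y)[p]$. For $\cL\in\Pic(Y)$, the product $\cL\cup w$ lies
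in $H^1(Y,\cK_2/p)$, and
\begin{equation}\label{E:boundary}
 \partial(\cL\cup w)=\pm\,c_1(\cL)\cdot c_1(\bar w).
\end{equation}
If $Y$ is projective over $k$, then $w\mapsto\bar w$ is bijective. We
write $[Q]$ for the section corresponding to $Q\in\Pic(Y)[p]$.

\subsection{Generators}
By Proposition \ref{P:forms} and the K\"unneth formula for Hodge
cohomology, $H^1_\et(X,\nu(1))$ is the direct sum of the span of the two
fiber classes and of
\[
 H=\bigl(H^1_\et(C_1,\ZZ/p)\otimes J_2(k)[p]\bigr)\oplus
 \bigl(J_1(k)[p]\otimes H^1_\et(C_2,\ZZ/p)\bigr).
\]
The Kummer sequence gives
\begin{equation}\label{E:kummer}
 0\longrightarrow\Pic(X)/p\longrightarrow H^1_\et(X,\nu(1))
 \longrightarrow\Br(X)[p]\longrightarrow0 .
\end{equation}
Hence
\begin{equation}\label{E:dim}
 \dim_{\FF_p}\Br(X)[p]=2g_1g_2-\operatorname{rank}\Hom(J_1,J_2).
\end{equation}

A smooth proper curve over a separably closed field has trivial Brauer
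group \cite[Cor.~5.8]{Groth}. So Proposition \ref{P:forms} gives
\[
 \Pic(C_{i,K})/p=H^1_\et(C_{i,K},\nu(1))=
 \FF_p\cdot o_i\ \oplus\ \bigl(H^1_\et(C_i,\ZZ/p)\otimes K^*/K^{*p}\bigr).
\]
The projection to the first summand is the degree, as one sees in
$H^1(C_{i,K},\Omega^1_{C_{i,K}/K})$. Thus
\begin{equation}\label{E:J}
 J_i(K)/p=H^1_\et(C_i,\ZZ/p)\otimes K^*/K^{*p}.
\end{equation}

\begin{lem}\label{L:surj}
The boundary $\partial$ induces a surjection
\[
 \bar\partial:\Br(X)[p]\otimes K^*/K^{*p}\longrightarrow T(X_K)[p],
\]
whose image is contained in that of \eqref{E:product}.
\end{lem}

\begin{proof}
By Proposition \ref{P:forms}, we have
$H^1_\et(X_K,\nu(2))=V_0\oplus V_1\oplus V_2$, where
\[
 V_0=H^1_\et(X,\ZZ/p)\otimes K_2(K)/p,\qquad
 V_1=H^1_\et(X,\nu(1))\otimes K^*/K^{*p},\qquad
 V_2=H^1_\et(X,\nu(2)).
\]
Each summand is spanned by products $\cL\cup w$, as follows.
\begin{itemize}
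\item By \eqref{E:J}, and since $K_2(K)$ is generated by symbols, $V_0$
is spanned by products with $w\in K^*/K^{*p}$. So is the subgroup
$\Pic(X)\otimes K^*/K^{*p}$ of $V_1$.
\item By \eqref{E:J}, the subgroup $H\otimes K^*/K^{*p}$ of $V_1$ is
spanned by the products $P\cup[Q]$, with $P\in J_i(K)$ and
$Q\in J_{3-i}(k)[p]$.
\item By the K\"unneth formula, $V_2$ is spanned by the products
$o_i\cup[Q]$, with $Q\in J_{3-i}(k)[p]$.
\end{itemize}
It follows that $H^1(X_K,\cK_2/p)=V_0\oplus V_1\oplus V_2$. By
\eqref{E:boundary}, the boundary kills the products of the first kind. It
takes those of the second kind to exterior products, which lie in
$T(X_K)$. Its composite with the Albanese map takes $V_2$ isomorphically
onto $(J_1\times J_2)(k)[p]$. The lemma now follows from \eqref{E:bloch}
and \eqref{E:kummer}.
\end{proof}

\subsection{Relations}
Let $B$ be a smooth projective connected $k$-variety, and put
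$Y=B\times X$. Composing $\dlog$ with a K\"unneth projection of
$H^1(Y,\Omega^2)$ gives a homomorphism
\[
 h:H^1(Y,\cK_2/p)\longrightarrow
 H^0(B,\Omega^1)\otimes_kH^1(X,\Omega^1).
\]

\begin{lem}\label{L:weights}
If $\partial\xi=0$, then $h(\xi)=0$.
\end{lem}

\begin{proof}
Lift $\xi$ to $\gamma\in H^1(Y,\cK_2)$. The maps
$\dlog:\cK_2[-2]\to W_n\Omega^\bullet_Y$ to the de Rham--Witt complexes
\cite{Illusie} give a class $c\in H^3_{\rm cris}(Y/W)$, on which
Frobenius acts by $p^2$. Both $Y$ and $\gamma$ descend to a finite field,
say with $Q$ elements. The linear Frobenius of this model then acts on
$c$ by $Q^2$. Its eigenvalues on $H^3_{\rm cris}$ have absolute value
$Q^{3/2}$ \cite{KM}, so $c$ is torsion.

The crystalline cohomology of $X$ is free, so that of $Y$ has a K\"unneth
decomposition. The summand
$H^1_{\rm cris}(B/W)\otimes H^2_{\rm cris}(X/W)$ is torsion-free, and the
component of $c$ in it vanishes. Reducing modulo $p$, we find that the de
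Rham class of $\xi$ has zero component in
$H^1_{\rm dR}(B)\otimes H^2_{\rm dR}(X)$.

This de Rham class comes from a class in
$\mathbb H^3(Y,\Omega^{\ge2})$. The Hodge spectral sequence of $X$
degenerates, so its filtered de Rham complex splits. Under such a
splitting, $h(\xi)$ is the component of the class in the summand
\[
 \mathbb H^1(B,\Omega^{\ge1})\otimes H^1(X,\Omega^1)=
 H^0(B,Z\Omega^1)\otimes H^1(X,\Omega^1).
\]
Finally, $H^0(B,Z\Omega^1)\to H^1_{\rm dR}(B)$ is injective, because all
regular functions on $B$ are constant.
\end{proof}

Let $\gamma_1,\dots,\gamma_r$ be a basis of the group of line bundles on
$X$ that are trivial along $o_1\times C_2$ and $C_1\times o_2$. This
group is isomorphic to $\Hom(J_1,J_2)$, and is a direct summand of
$\Pic(X)$.

\begin{lem}\label{L:vertical}
Let $M_1,\dots,M_r\in\Pic(B)$, and suppose that
$z=\sum M_l\times\gamma_l\in\CH^2(Y)$ is killed by $p$. Then
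$z=\sum M'_l\times\gamma_l$ with $M'_l\in\Pic(B)[p]$.
\end{lem}

\begin{proof}
The matrix $(\gamma_l\cdot\gamma_m)$ is nonsingular. Intersecting $z$
with the $\gamma_m$ and pushing forward to $B$ shows that the $M_l$ are
torsion. We may then replace them by their $p$-primary parts.

It now suffices to show that the map $(M_l)\mapsto\sum M_l\times\gamma_l$
is injective on $\Pic(B)[p^\infty]^r$. We can check this on elements
killed by $p$. If such an element has zero image, then Lemma
\ref{L:weights}, applied to $\sum\gamma_l\cup[M_l]$, gives
\[
 \sum_l[M_l]\otimes c_1(\gamma_l)=0
 \quad\text{in }H^0(B,\Omega^1)\otimes_kH^1(X,\Omega^1).
\]
The classes $c_1(\gamma_l)$ are linearly independent over $k$, by
\eqref{E:kummer} and Proposition \ref{P:forms}. So all $[M_l]$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Abody}]
We first show that $\bar\partial$ is injective. Let
$\xi\in H\otimes K^*/K^{*p}$ satisfy $\partial\xi=0$. We must prove that
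$\xi\in\Pic(X)\otimes K^*/K^{*p}$.

Write $\xi$ as a sum of products $P\cup[Q]$. The points $P$, and a
rational equivalence $\partial\xi\sim0$, are defined over a subfield of
$K$ that is finitely generated over $k$. By de Jong's theorem
\cite[Thm.~4.1]{deJong}, a finite separable extension of this subfield is
the function field of a smooth projective variety $B$. This extension
embeds in $K$. Extend each $P$ to a line bundle on $B\times C_i$ that is
trivial along $B\times o_i$. We obtain a class
$\tilde\xi\in H^1(Y,\cK_2/p)$ whose boundary $z\in\CH^2(Y)[p]$ vanishes
on the generic fiber of $Y\to B$.

Thus $z$ is a sum of cycles supported on subvarieties $D\times X$, with
$D\subset B$ a prime divisor. Homomorphisms of abelian varieties over $k$
are unchanged by field extension. So $\Pic(X_{k(D)})$ is generated by the
$\gamma_l$ and by classes pulled back from the two curves. A
codimension-two cycle on $Y$ lying over a subset of codimension two in
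$B$ is pulled back from $B$. It follows that
\[
 z=z_1+z_2+\sum_lM_l\times\gamma_l,
\]
where $M_l\in\Pic(B)$ and $z_i$ is pulled back from $B\times C_i$.

Let $e_i:Y\to Y$ collapse $C_i$ to $o_i$. The operator
$(1-e_1^*)(1-e_2^*)$ kills $z_1$ and $z_2$. By our normalizations, it
fixes $z$ and each $M_l\times\gamma_l$. So $z=\sum M_l\times\gamma_l$,
and by Lemma \ref{L:vertical} we may assume that $pM_l=0$. For the
appropriate sign, $\tilde\xi\pm\sum\gamma_l\cup[M_l]$ has zero boundary.
By Lemma \ref{L:weights}, it is killed by $h$. Restricting to $K$, we get
\[
 \xi=\mp\sum_l\gamma_l\cup[M_l]
\]
in $H^1(X,\Omega^1)\otimes_k\Omega^1_K$. This group contains $V_1$ by
Proposition \ref{P:forms}, so $\xi$ has the required form.

It remains to identify the whole torsion subgroup. By a norm argument,
the kernel of $T(X_K)\to T(X_{\overline K})$ is $p$-primary. The target
is torsion-free by Roitman's theorem. So the torsion subgroup of $T(X_K)$
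is a $p$-group. The image of \eqref{E:product} is a divisible subgroup of
it, hence a direct summand. By Lemma \ref{L:surj}, a complement has no
$p$-torsion, and is therefore zero.
\end{proof}

For two non-isogenous ordinary elliptic curves, \eqref{E:dim} gives
$\dim\Br(X)[p]=2$. This proves the last assertion of Theorem \ref{T:A}.
In that case $H=\Br(X)[p]$. Since $pE_1(K)\subseteq E_1(K^p)$, Example
\ref{E:cycle} follows from \eqref{E:J}.

\begin{rem}
The cycles \eqref{E:product} vanish over $\overline K$, because
$J_i(\overline K)$ is divisible. So Theorem \ref{T:Abody} also computes
the kernel of the base change map $\CH_0(X_K)\to\CH_0(X_{\overline K})$.
\end{rem}

\begin{exa}[Kummer surfaces]
Suppose that $p$ is odd. Let $X=E_1\times E_2$ be as in Example
\ref{E:cycle}, and let $f:X\dashrightarrow S$ be the quotient map to its
Kummer surface. The involution $-1$ fixes the cycles \eqref{E:product},
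so $f^*f_*$ multiplies them by $2$. Thus the group of zero-cycles on the
K3 surface $S_K$ has a divisible $p$-torsion subgroup of infinite corank,
for every imperfect separably closed field $K$.
\end{exa}

\section{Proof of Theorem \ref{T:B}}

We begin with the positive direction. The point is that the defect of a
retraction, after base change, can be corrected one prime divisor at a
time.

\begin{lem}\label{L:retraction}
Let $L/K$ be admissible of exponent $p$, and let $X/K$ be smooth and
geometrically connected. Let $M_L\subseteq\Div(X_{L^s})$ be a
$\Gamma$-submodule, and put $M_K=M_L\cap\Div(X^s)$. Let $\mathcal E_L$ be
an extension of $M_L$ by $L^{s*}$. Suppose that it contains an extension
$\mathcal E_K$ of $M_K$ by $K^{s*}$ with
$(\mathcal E_L)^p\subseteq\mathcal E_K$. If $\mathcal E_K$ splits, then
so does $\mathcal E_L$.
\end{lem}

\begin{proof}
Let $r:\mathcal E_K\to K^{s*}$ be an equivariant retraction, and define
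$\rho:\mathcal E_L\to K^{s*}$ by $\rho(e)=r(e^p)$. Then $\rho$ takes both
$L^{s*}$ and $\mathcal E_K$ into $(L^{s*})^p$. So it induces a map
$M_L/M_K\to I=K^{s*}/(L^{s*})^p$.

The source embeds in $\Div(X_{L^s})/\Div(X^s)$, which is killed by $p$.
By Lemma \ref{L:injective}, our map extends to this larger module. Now
$\Div(X_{L^s})$ is a permutation module, and \eqref{E:I} stays exact on
invariants under open subgroups, by Hilbert's Theorem 90. So the
resulting map $\Div(X_{L^s})\to I$ lifts to an equivariant map
$\psi:\Div(X_{L^s})\to K^{s*}$.

For $e\in\mathcal E_L$ with image $D\in M_L$, the ratio $\rho(e)/\psi(D)$
lies in $(L^{s*})^p$. The map $e\mapsto(\rho(e)/\psi(D))^{1/p}$ is an
equivariant retraction $\mathcal E_L\to L^{s*}$.
\end{proof}

\begin{pro}\label{P:positive}
Condition {\rm(iii)} of Theorem \ref{T:B} implies {\rm(i)} and {\rm(ii)}.
\end{pro}

\begin{proof}
By Lemma \ref{L:basic}(c), we may assume that $K'=K$. By Lemma
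\ref{L:devissage} and induction, we may assume that $q=p$.

For (i), apply Lemma \ref{L:retraction} with $\mathcal E_L=L^s(X)^*$ and
$\mathcal E_K=K^s(X)^*$. The condition on $M_K$ holds because $X$ is
proper, so that $\Pic(X^s)\to\Pic(X_{L^s})$ is injective.

For (ii), let $M_L\subseteq\Div^0(X_{L^s})$ be a finitely generated
submodule. Then $M_K=M_L\cap\Div(X^s)$ lies in $\Div^0(X^s)$. By Lemma
\ref{L:split}, there is $t\in P(K)$ such that \eqref{E:Et} splits over
$M_K$. Let $\mathcal E_K$ be this split extension, and let $\mathcal E_L$
be the extension of $M_L$ attached to $t\in P(L)$.

For a $K^s$-scheme $V$, the $p$-th power of a function on $V_{L^s}$ is a
function on $V$. This defines a morphism $\phi:V\to V_{L^s}$, natural in
$V$, through which the absolute Frobenius of $V_{L^s}$ factors. Pulling
back $(D,e)\in\mathcal E_L$ by $\phi$ gives an element of $\mathcal E_K$
whose base change is $(pD,e^{\otimes p})$. Hence Lemma \ref{L:retraction}
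applies, and we conclude by Lemma \ref{L:split}.
\end{proof}

For the converse, we construct a variety whose Picard group acquires a
$q$-th root of its generator over $L$.

\begin{pro}\label{P:threefold}
Let $L/K$ be finite and purely inseparable of exponent $q>1$, and let
$\beta\in\Br(K)[q]$. There is a smooth projective geometrically connected
threefold $X/K$ such that:
\begin{enumerate}[label={\rm(\alph*)}]
\item $\Pic(X^s)$ and $\Pic(X_{\overline K})$ are infinite cyclic, and
$\Pic(X)\to\Pic(X^s)$ is surjective;
\item $\beta_L$ vanishes in $\Br(L(X))$.
\end{enumerate}
\end{pro}

\begin{proof}
Choose $x\in L$ with $a=x^q\in K\smallsetminus K^p$, and put $L_0=K(x)$.
Let $A$ be a central simple algebra of degree $d$ and class $\beta$. Let
$S$ be the Severi--Brauer variety of $\End_K(L_0^{\oplus4})\otimes_KA$.
Multiplication by $x$ is a unit of this algebra, and induces an
automorphism $\sigma$ of $S$ of order $q$.

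Over $\overline K$, the variety $S$ is the projective space of
$(\overline K[\epsilon]/\epsilon^q)^{4d}$, on which $x$ acts as
$a^{1/q}+\epsilon$. The group $\langle\sigma\rangle$ acts freely away
from the fixed locus of $\sigma^{q/p}$. That locus is the
projectivization of $\ker\epsilon^{q/p}$, and has codimension
$4d(q-q/p)\ge4$.

The field $K$ is infinite. By Bertini's theorem, a general
three-dimensional linear section $X$ of the projective variety
$S/\langle\sigma\rangle$ is smooth and misses the image of this locus.
Its inverse image $\widetilde X\subset S$ is an \'etale $\ZZ/q$-torsor
over $X$. Over $K^s$, it is a complete intersection of dimension three in
projective space. So it is geometrically connected, and
$\Pic(\widetilde X_F)=\ZZ\cdot\cO(1)$ for every field $F\supseteq K^s$
\cite[XII, Cor.~3.7]{SGA2}.

A line bundle on $X_F$ is therefore given by an integer $m$ and an
isomorphism $\varphi:\sigma^*\cO(m)\to\cO(m)$ whose $q$-fold composite is
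the identity. Multiplication by $x$ provides an isomorphism whose
$q$-fold composite is $a^{\pm m}$. Rescaling it multiplies this scalar by
a $q$-th power. As $F$ has no nontrivial $q$-th root of unity, we get
\begin{equation}\label{E:Pic}
 \Pic(X_F)=\{m\in\ZZ: a^m\in F^{*q}\}\subseteq\Pic(\widetilde X_F).
\end{equation}
This is $q\ZZ$ for $F=K^s$, and it is $\ZZ$ for $F\supseteq L^s$.

Since $q\beta=0$, the bundle $\cO(q)$ descends to $S$. Choose an
isomorphism $\sigma^*\cO(q)\to\cO(q)$ over $K$. Its $q$-fold composite is
an element of $K^*$ that is a $q$-th power in $K^s$, and hence in $K$. So
the generator of $\Pic(X^s)$ descends to $X$. This proves (a).

By \eqref{E:Pic}, there is a $\Gamma$-invariant class
$\lambda\in\Pic(X_{L^s})$ that pulls back to $\cO(1)$. Consider the
complex
\[
 \Pic(X_{L^s})^\Gamma\xrightarrow{\ \delta\ }\Br(L)\longrightarrow
 \Br(L(X))
\]
given by the Hochschild--Serre spectral sequence. The map $\delta$ is
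functorial for the morphisms $X\leftarrow\widetilde X\to S$, and on $S$
it takes $\cO(1)$ to $\pm\beta_L$. Thus $\delta(\lambda)=\pm\beta_L$,
which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}]
In view of Proposition \ref{P:positive}, we may suppose that (iii) fails.
We will find one variety violating both (i) and (ii). Choose $E/K'$
finite separable and $\beta\in\Br(E)[q]$ with $\beta_{EL}\ne0$, where
$EL=E\otimes_{K'}L$. Apply Proposition \ref{P:threefold} to $EL/E$ and
$\beta$ to get $X/E$, and let $Z=\mathrm R_{E/K}X$.

The variety $Z$ is smooth and projective, and $Z^s$ is the product of the
conjugates of $X$. The Picard schemes of the factors are
zero-dimensional, so any morphism from a smooth projective connected
$K^s$-variety to one of them is constant. Hence $\Pic(Z^s)$ is the direct
sum of the Picard groups of the factors. Their ample generators form a
basis, permuted transitively by $\Gamma$. The member with stabilizer
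$\Gal(K^s/E)$ is represented by the pull-back of a divisor along
$Z_E\to X$. By Lemma \ref{L:basic}(d), we have $\ob(Z)=0$, and $Z$ has
generic period one.

On the other hand, $Z_{EL}$ dominates $X_{EL}$, so the nonzero class
$\beta_{EL}$ vanishes in the function field of $Z_{EL}$. The extension
$EL/L$ is finite and separable. By Lemma \ref{L:basic}(a)--(c), we
conclude that $\ob(Z_L)\ne0$, and that $Z_L$ does not have generic period
one.
\end{proof}

\section{The order of the elementary obstruction}

The upper bound in Theorem \ref{T:C} holds over any field, and does not
require properness.

\begin{lem}\label{L:bound}
Let $X/K$ be geometrically integral, and suppose that
$K^{1/q_0}\subseteq L\subseteq K^{1/q}$ with $q_0\mid q$. If $n$ kills
$\ob(X)$, then $nq/q_0$ kills $\ob(X_L)$.
\end{lem}

\begin{proof}
Let $r:K^s(X)^*\to K^{s*}$ be equivariant and restrict to the $n$-th
power on $K^{s*}$. Then $f\mapsto r(f^q)^{1/q_0}$ is an equivariant map
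$L^s(X)^*\to L^{s*}$. It restricts to the $(nq/q_0)$-th power on
$L^{s*}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:C}]
By Lemma \ref{L:bound}, only sharpness is at issue, and we may assume
that $q_0<q$. Then $K$ has transcendence degree at least two over its
perfect field of definition. Indeed, in smaller transcendence degree the
only purely inseparable extension of exponent $q$ is $K^{1/q}$.

Choose $b\in K$ with $b^{1/(pq_0)}\notin L$, so that
$c=b^{1/q_0}\in L\smallsetminus L^p$. By Lemma \ref{L:nonzero}, there is
a character $\chi_1$ of $\Gamma$ of order $p$ with $(\chi_1,c)\ne0$ in
$\Br(L)$. The group $H^1(\Gamma,\QQ_p/\ZZ_p)$ is divisible, since
$H^2(\Gamma,\ZZ/p)=0$. So we can write $\chi_1=(q/p)\chi$. Put
$\beta=(\chi,b)\in\Br(K)[q]$. The class $(\chi,c)\in\Br(L)$ has order
$q$, and therefore $\beta_L=q_0(\chi,c)$ has order $q/q_0$.

Let $X$ be the threefold attached to $\beta$ by Proposition
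\ref{P:threefold}. Then $\ob(X)=0$ by Lemma \ref{L:basic}(d). The order
of $\ob(X_L)$ is a multiple of $q/q_0$ by Lemma \ref{L:basic}(a).
\end{proof}

Example \ref{E:ob} is the case $q=p$ and $q_0=1$.

\end{document}
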